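\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Near-Sharp Competitive Ratios for Online Linear Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online linear programming, the columns of a packing program arrive in random order and each variable must be fixed on arrival. With $m$ constraints and a large capacity $B$, the best competitive ratio is known to be $1-\Theta(\sqrt{\ln m/B})$. We study the constant in this bound and the remaining range of capacities. We show that an algorithm making integral decisions can lose only $(\sqrt{8/3}+o(1))\sqrt{\ln m/B}$ as $m\to\infty$, and that no such algorithm can replace $\sqrt{8/3}\approx1.63$ by a number below $\sqrt2\approx1.41$. For i.i.d.\ columns we close this gap: the constant is $\sqrt2$. The algorithm follows the posterior mean of the offline optimum, and we bound its consumption by combining a forward and a backward martingale. It comes from a minimax argument and is not computationally efficient. For $B\le\ln m$, we determine the best ratio up to an absolute constant factor, both for fractional decisions and, when $B$ is an integer, for integral ones.
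\end{abstract}

\section{Introduction}
\label{sec:intro}

Many allocation decisions have to be made before the demand is known. A network admits a connection, or a seller accepts a bid for a bundle, without seeing the requests that will later compete for the same resources. When requests arrive in random order and each is small compared with the supply, an online algorithm can come close to the offline optimum. This paper asks how close.

We use the model of \citet{AWY}, in its general form with $k$ options per request. The offline program is
\begin{equation}\label{offline}
\begin{array}{lll}
\mbox{maximize} & \sum_{j=1}^n f_j^Tx_j\\[2pt]
\mbox{subject to} & \sum_{j=1}^n g_{ij}^Tx_j\le b_i, & i=1,\ldots,m\\[2pt]
& x_j\ge0,\quad \one^Tx_j\le1, & j=1,\ldots,n,
\end{array}
\end{equation}
where $f_j\in\mathbb R_+^k$ lists the values of the options of request $j$, and $g_{ij}\in[0,1]^k$ lists their demands for resource $i$. An online algorithm sees one request $R_j=(f_j,g_{1j},\ldots,g_{mj})$ at a time. It must fix $x_j$ at once and may never violate a constraint. We call it \emph{integral} if every $x_j$ is zero or a unit vector. A \emph{null} request has zero values and zero demands.

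\begin{assumption}
An adversary chooses the requests, and they arrive in a uniformly random order.
\end{assumption}
\begin{assumption}
The algorithm is given $n$ and the capacities $b_i$ in advance.
\end{assumption}

\begin{definition}
Let $\OPT$ be the optimal value of (\ref{offline}) and $\ALG$ the value collected online. An algorithm is \emph{$c$-competitive} if $\Ex[\ALG]\ge c\cdot\OPT$ on every instance.
\end{definition}

This is the \emph{random permutation model}. We also consider the \emph{i.i.d.\ model}, in which the requests are independent draws from an unknown distribution and the benchmark is $\Ex[\OPT]$. A guarantee in the first model implies the same guarantee in the second.

Let $B=\min_ib_i$. By scaling rows down, we may assume $b_i=B$ for all $i$. We assume $m\ge3$ and $B\ge1$, and write
\[
L=\ln m,\qquad \theta=L/B,\qquad \delta=L^{1/4}/\sqrt B .
\]
All constants hidden in $O$, $\Omega$ and $\Theta$ are absolute.

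\subsection{Specific applications}

Our bounds are most relevant when decisions are indivisible and a request may use many resources.

\subsubsection{Online routing}
The resources are the $m$ links of a network, and the options of a request are the paths that can carry it. An integral algorithm sends each admitted request along a single path. Here $B$ is the ratio of link bandwidth to the largest request.

\subsubsection{Online combinatorial auctions}
A seller holds $B$ copies of each of $m$ goods, and the options of a buyer are bundles. Our results say how many copies are needed to obtain a given share of the optimal welfare.

\subsection{Key ideas and main results}

The earlier algorithms that solve a linear program on the requests seen so far pay twice for randomness. The sample optimum is worth less than its share of $\OPT$, and the consumption of the algorithm fluctuates around its mean. We avoid the first loss. By the minimax theorem we may assume that the instance comes from a known prior, and we treat each request as the true offline optimum would, on average under the posterior. This preserves the expected value exactly.

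The difficulty is then to bound consumption. In forward time, the rate of consumption is governed by the posterior mean of what the optimum will use in the future. In backward time, it is governed by the posterior mean of what the optimum has already used. Neither quantity is under control, but their sum never exceeds the capacity. Multiplying the two corresponding exponential supermartingales leaves only this sum.

To state the results, let
\[
I(c)=c-1-\ln c,\qquad\mbox{and let $\psi(\theta)\in(0,1)$ solve } I(\psi(\theta))=\theta .
\]
A Poisson variable with mean $cB$ exceeds $B$ with probability roughly $e^{-BI(c)}$. Thus $\psi(\theta)$ is the utilization at which one of $m$ Poisson loads starts to overflow. We have $\psi(\theta)\ge1-\sqrt{2\theta}$, and $\psi(\theta)\sim e^{-1-\theta}$ as $\theta\to\infty$.

\begin{theorem}\label{th:main}
In the random permutation model, there is an integral algorithm with competitive ratio at least
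\[
\max\left\{1-\sqrt{\frac{8\ln m}{3B}},\ \ \frac\pi4\,\psi(\theta)\right\}-O\left(\frac{(\ln m)^{1/4}}{\sqrt B}\right).
\]
\end{theorem}

In particular, $B\ge(8/3+o(1))\ln m/\epsilon^2$ suffices for ratio $1-\epsilon$, where $o(1)\to0$ as $m\to\infty$, uniformly in $\epsilon$, $n$ and $k$. The next theorem shows that integral algorithms cannot do appreciably better than $\psi$.

\begin{theorem}\label{th:low}
There is an absolute constant $K$ with the following property. Let $B$ be a positive integer, let $0<c<1$, and let $m\ge KB^5c^{-3}e^{BI(c)}$. Then no integral algorithm has competitive ratio above $c(1+1/B)$. This holds even if $k=1$, the requests are i.i.d.\ from a known distribution, and the benchmark is the best integral solution.
\end{theorem}

In the i.i.d.\ model we attain $\psi$.

\begin{theorem}\label{th:iid}
In the i.i.d.\ model, there is an integral algorithm with competitive ratio at least $\psi(\theta)-O((\ln m)^{1/4}/\sqrt B)$.
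\end{theorem}

The last theorem covers small capacities.

\begin{theorem}\label{th:small}
Let $1\le B\le\ln m$. In the random permutation model:
\begin{enumerate}
\item[(a)] The best ratio with fractional decisions is $\Theta\left(\frac{B}{\ln m}\ln\frac{e\ln m}{B}\right)$.
\item[(b)] If $B$ is an integer, the best ratio of an integral algorithm is $\Theta(m^{-1/B})$.
\item[(c)] If moreover $B/\sqrt{\ln m}\to\infty$ and $B/\ln m\to0$, the latter ratio is $(1+o(1))\,e^{-1}m^{-1/B}$, that is, $(1+o(1))\psi(\theta)$.
\end{enumerate}
\end{theorem}

For large capacities, the first three theorems combine as follows.

\begin{corollary}\label{cor}
Let $m\to\infty$, and let $B$ be an integer with $B/\ln m\to\infty$ and $B\le m^{o(1)}$. Write the best ratio of an integral algorithm as $1-\Gamma\sqrt{\ln m/B}$. In the random permutation model,
\[
\sqrt2-o(1)\le\Gamma\le\sqrt{8/3}+o(1).
\]
In the i.i.d.\ model, $\Gamma=\sqrt2+o(1)$.
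\end{corollary}

We do not determine $\Gamma$ in the random permutation model: a factor $2/\sqrt3\approx1.155$ remains. The bound $\sqrt2$ is proved only for integral algorithms. Also, Theorems \ref{th:main} and \ref{th:iid} make no claim about running time, whereas the algorithms of Theorem \ref{th:small} run in polynomial time.

\subsection{Related work}

\citet{Kleinberg} proved that the best ratio for selecting $B$ items is $1-\Theta(1/\sqrt B)$. \citet{AWY} obtained $1-O(\sqrt{m\log n/B})$ for $m$ resources and $k=1$ by repeatedly learning dual prices, and showed that a loss of $\Omega(\sqrt{\log m/B})$ is unavoidable. \citet{KRTV} matched this order with the ratio $1-O(\sqrt{\log d/B})$, where $d\le m$ bounds the number of nonzero entries in a column. They did not optimize the constant, which exceeds $18$ in their analysis. \citet{AD} and \citet{GM} gave algorithms based on online learning, and \citet{DJSW} treated the i.i.d.\ model. To our knowledge, the leading constant had not been determined in either model.

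For small capacities, \citet{KRTV} obtained $\Omega(d^{-1/(B-1)})$ for $B\ge2$, and \citet{NR} showed that the best ratio for $B=1$ is $\Theta(1/m)$. Theorem \ref{th:small}(b) improves the former by a polynomial factor on dense instances, for example from $1/m$ to $1/\sqrt m$ at $B=2$. Table \ref{tab} compares these results. Our bounds are stated in terms of $m$, so those in terms of $d$ remain better for very sparse matrices.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
& Large $B$ & Small integer $B$\\
\hline
\citet{AWY} & $1-O(\sqrt{m\log n/B})$ & \\
\citet{KRTV} & $1-O(\sqrt{\log m/B})$ & $\Omega(m^{-1/(B-1)})$, $B\ge2$\\
\citet{NR} & & $\Theta(1/m)$, $B=1$\\
This paper & $1-(\sqrt{8/3}+o(1))\sqrt{\ln m/B}$ & $\Theta(m^{-1/B})$\\
\hline
\end{tabular}
\caption{Integral algorithms in the random permutation model, with no sparsity assumption}\label{tab}
\end{table}

Several of our tools come from earlier work. Combining minimax with the posterior mean of the offline optimum is the \emph{posterior matching} principle of \citet{KMPS}, who apply it to adversarial arrival orders. The backward analysis of an order-independent rule is due to \citet{KRTV}. Forward and backward martingales were combined for reversible Markov processes by \citet{LZ}, and for permutation-invariant predictors by \citet{ACSZ}. Our contribution is the exact cancellation in Lemma \ref{lem:load} and the acceptance schedule that produces it.

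The example for Theorem \ref{th:low} uses groups of compatible requests, as in \citet{BIK}, realized by random partitions of the resources, as in \citet{FPT}. We choose the parameters so that the Poisson exponent appears. The example for Theorem \ref{th:small}(a) builds on the tree constructions for integral interval scheduling of \citet{IW} and \citet{GHKSV}; see \citet{CMT} for larger capacities. We extend them to fractional decisions and take a product of trees.

\subsection{Organization}

Section \ref{sec:posterior} treats a simpler problem in which the scale of the values is known. Section \ref{sec:twophase} removes this assumption and proves Theorem \ref{th:main}. Section \ref{sec:low} proves Theorem \ref{th:low}. Section \ref{sec:ext} covers i.i.d.\ requests and small capacities, and Section \ref{sec:concl} concludes.

\section{Posterior Matching Algorithm}
\label{sec:posterior}

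In this section every capacity equals $C$, and we are given a number $U$ such that no option has value above $\delta U$. We compete with $\min\{\OPT,U\}$.

Fix $\eta>0$. For $\tau\in[0,1]$, define $u(\tau)>0$, $h(\tau)$ and $H(\eta)$ by
\begin{equation}\label{defu}
\bigl(1+u(\tau)\tau\bigr)\bigl(1+u(\tau)(1-\tau)\bigr)=e^{2\eta},\qquad
h(\tau)=\frac{2\eta}{u(\tau)},\qquad H(\eta)=\int_0^1h(\tau)\,d\tau .
\end{equation}
Also let
\[
\rho=1-\frac1C-\frac{L}{\eta C},\qquad \tau_t=\frac t{n+1},\qquad c_t=\rho\,h(\tau_t).
\]
The following elementary facts are proved in Appendix \ref{app:h}.

\begin{lemma}\label{lem:h}
We have $0<h\le1$ and
\[
\frac1n\sum_{t=1}^nh(\tau_t)\ \ge\ H(\eta)\ \ge\ \max\left\{1-\frac{2\eta}3,\ \frac\pi4\cdot\frac{\eta}{e^\eta-1}\right\}.
\]
\end{lemma}

Suppose for now that $\rho>0$ and that the instance is drawn from a known prior with finite support. For each instance, fix a feasible solution of value $\min\{\OPT,U\}$. Let $R_t$ be the $t$th request to arrive and $x_t^*$ its part of this solution. The sequence $(R_t,x_t^*)_{t\le n}$ is exchangeable.

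\medskip
\noindent{\bf Algorithm PMA (Posterior Matching Algorithm).} For $t=1,\ldots,n$:
\begin{enumerate}
\item Compute $y_t=\Ex[x_t^*\mid R_1,\ldots,R_t]$.
\item Using a fresh coin, \emph{propose} option $r$ with probability $c_ty_{tr}$, and nothing with the remaining probability.
\item Accept the proposal if it fits in the remaining capacity.
\end{enumerate}

We analyze this algorithm and then remove the prior, which gives the following.

\begin{proposition}\label{prop}
Given $n,C,U,\delta$ and $\eta$, there is an integral algorithm such that, on every instance with capacities $C$ and option values at most $\delta U$,
\[
\Ex[\ALG]\ge\bigl(\rho H(\eta)-\delta\bigr)\min\{\OPT,U\}-\frac{6U}{\eta C}.
\]
\end{proposition}

\subsection{Competitive Ratio Analysis}

The main step bounds the total demand of the proposals, whether or not they are accepted.

\begin{lemma}\label{lem:load}
Fix a resource $i$, and let $\ell_s\in[0,1]$ be the demand for it of the proposal at step $s$. For every $t\le n$,
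\[
\Ex\exp\Bigl(\eta\sum_{s<t}\ell_s\Bigr)\le\exp(\eta\rho C\tau_t).
\]
\end{lemma}

\begin{proof}
Let $z_j=g_{ij}^Tx_j^*$. For $0\le s\le n$, define
\[
P_s=\Ex\Bigl[\sum_{j\le s}z_j\Bigm|R_1,\ldots,R_s\Bigr],\qquad
Q_s=\Ex\Bigl[\sum_{j>s}z_j\Bigm|R_1,\ldots,R_s\Bigr].
\]
Both are nonnegative. Since $x^*$ is feasible,
\begin{equation}\label{sum}
P_s+Q_s\le C.
\end{equation}

\emph{Forward time.} Let $\mathcal F_s$ be generated by the first $s$ requests and coins. Given $R_1,\ldots,R_{s-1}$, the variables $z_s,\ldots,z_n$ have the same mean. By the tower property,
\begin{equation}\label{forward}
\Ex[\ell_s\mid\mathcal F_{s-1}]=c_s\,\Ex[z_s\mid R_1,\ldots,R_{s-1}]=\frac{c_sQ_{s-1}}{n+1-s}.
\end{equation}

\emph{Backward time.} Let $\mathcal G_s$ be generated by the multiset $\{R_1,\ldots,R_s\}$ and by the requests and coins of steps $s+1,\ldots,n$. By exchangeability, there is one function $\phi_s$ such that
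\[
\Ex[x_j^*\mid R_1,\ldots,R_s]=\phi_s\bigl(R_j,\{R_1,\ldots,R_s\}\bigr)\qquad\mbox{for all }j\le s.
\]
It follows that $P_j$ for $j\ge s$ and $\ell_j$ for $j>s$ are $\mathcal G_s$-measurable. Given $\mathcal G_s$, the request $R_s$ is a uniformly random member of the multiset, so $g_{is}^Ty_s$ is a uniformly random one of the $s$ terms of $P_s$. Therefore
\begin{equation}\label{backward}
\Ex[\ell_s\mid\mathcal G_s]=\frac{c_sP_s}{s}.
\end{equation}

\emph{Combining the two.} Put
\[
\alpha_s=\ln\bigl(1+u(\tau_s)(1-\tau_s)\bigr),\qquad
\beta_s=\ln\bigl(1+u(\tau_s)\tau_s\bigr),\qquad
\lambda=\frac{2\eta\rho}{n+1}.
\]
By (\ref{defu}), $\alpha_s+\beta_s=2\eta$ and $u(\tau_s)c_s=2\eta\rho$. Since $e^{a\ell}\le1+(e^a-1)\ell$ for $\ell\in[0,1]$, equations (\ref{forward}) and (\ref{backward}) give
\[
\Ex[e^{\alpha_s\ell_s}\mid\mathcal F_{s-1}]\le1+\lambda Q_{s-1}\le e^{\lambda Q_{s-1}},\qquad
\Ex[e^{\beta_s\ell_s}\mid\mathcal G_s]\le1+\lambda P_s\le e^{\lambda P_s}.
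\]
Hence both
\[
M=\prod_{s<t}e^{\alpha_s\ell_s-\lambda Q_{s-1}}\qquad\mbox{and}\qquad
M'=\prod_{s<t}e^{\beta_s\ell_s-\lambda P_s}
\]
have mean at most $1$. For $M$, integrate out the factors from last to first, and for $M'$ from first to last. By (\ref{sum}),
\[
\sum_{s=1}^{t-1}(Q_{s-1}+P_s)\le\sum_{s=0}^{t-1}(P_s+Q_s)\le tC .
\]
Thus $\exp(\eta\sum_{s<t}\ell_s)\le\sqrt{MM'}\,e^{\lambda tC/2}$. The lemma follows from the Cauchy--Schwarz inequality and $\lambda tC/2=\eta\rho C\tau_t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
We may assume $U>0$ and $\rho H(\eta)>\delta$, as otherwise it suffices to reject everything.

First consider PMA under a prior, and let $W=\Ex\min\{\OPT,U\}$. Let $\mathcal B_t$ be the event that the proposals before step $t$ demand more than $C-1$ of some resource. Outside $\mathcal B_t$, the proposal at step $t$ is accepted. Since $\eta(C-1)-L=\eta\rho C$, Lemma \ref{lem:load} and a union bound give
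\begin{equation}\label{blocked}
P(\mathcal B_t)\le e^{-\eta\rho C(1-\tau_t)}.
\end{equation}

Let $v_t=f_t^Tx_t^*$. The event $\mathcal B_t$ depends only on earlier requests and coins, so the expected value collected at step $t$ is at least
\[
c_t\,\Ex\bigl[f_t^Ty_t(1-\one_{\mathcal B_t})\bigr]=c_t\Bigl(\frac Wn-\Ex[v_t\one_{\mathcal B_t}]\Bigr).
\]
Put $j=n+1-t$ and $F_t=\sum_{s\ge t}v_s$. By exchangeability, $\Ex[v_t\one_{\mathcal B_t}]=\Ex[F_t\one_{\mathcal B_t}]/j$. If $j\ge\delta n$, the variance bound for sampling without replacement (Lemma \ref{lem:hoeffding} in Appendix \ref{app:h}), applied given the instance, shows that
\[
\Ex[F_t^2]\le(j/n)^2U^2+(j/n)\delta U^2\le2(j/n)^2U^2 .
\]
By (\ref{blocked}) and Cauchy--Schwarz, for these steps
\[
\Ex[v_t\one_{\mathcal B_t}]\le\frac{\sqrt2\,U}{n}\exp\Bigl(-\frac{\eta\rho Cj}{2(n+1)}\Bigr).
\]
There are fewer than $\delta n$ other steps, and we count no value for them. Summing over $t$ and using $c_t\le\rho\le1$ and Lemma \ref{lem:h},
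\begin{equation}\label{bayes}
\Ex[\ALG]\ge(\rho H(\eta)-\delta)W-\rho\cdot\frac{\sqrt2\,U}{n}\cdot\frac{2(n+1)}{\eta\rho C}
\ge(\rho H(\eta)-\delta)W-\frac{4\sqrt2\,U}{\eta C}.
\end{equation}

It remains to remove the prior. On arrival, round demands up and values down to multiples of $1/N$, for a large integer $N$. Decisions feasible for the rounded instance are feasible for the original one, and are worth at least as much there. The rounded optimum is at least $(\OPT-n/N)\,C/(C+n/N)$. Since $\OPT\le n\delta U$, this tends to $\OPT$ uniformly as $N\to\infty$.

There are finitely many rounded instances, and finitely many deterministic integral algorithms for them. Consider the zero-sum game between the two with payoff $\Ex[\ALG]-(\rho H(\eta)-\delta)\min\{\OPT,U\}$, where the expectation is over the order. By (\ref{bayes}), every mixed strategy of the adversary has a reply with payoff at least $-4\sqrt2\,U/(\eta C)$. By von Neumann's minimax theorem, one randomized algorithm achieves this on every rounded instance. As $4\sqrt2<6$, a large $N$ completes the proof.
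\end{proof}

\section{Two-Phase Algorithm}
\label{sec:twophase}

The bound (\ref{blocked}) holds on average over the prior. Without the cap $U$, overflow could be concentrated on rare instances of very high value. We therefore learn $U$ from an initial sample and reserve some capacity for the most valuable requests. The sample is too long to discard, so we serve it with the following algorithm, whose constant then affects only the error term.

\begin{lemma}[\citealp{KRTV}]\label{lem:krtv}
For program (\ref{offline}) in the random permutation model, there is an integral algorithm with competitive ratio $1-O(\sqrt{\ln m/B})$.
\end{lemma}

We may assume $\delta\le1/100$, since otherwise Theorem \ref{th:main} is trivial. We may also assume $n>B$, since otherwise every request can be given its best option. Set
\[
s=\Bigl\lceil\frac{n}{4\sqrt L}\Bigr\rceil,\qquad \gamma=\frac sn,\qquad
\kappa=\lceil1/\delta\rceil,\qquad C=(1-\gamma-9\delta)B .
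\]
From $n>B=\sqrt L/\delta^2$ we get
\begin{equation}\label{params}
\frac1{4\sqrt L}\le\gamma\le\frac1{3\sqrt L},\qquad \kappa\le\min\{s,B\},\qquad
\frac{2\kappa}\gamma\le9\delta B,\qquad C\ge\frac B2 .
\end{equation}
Rank the requests by the value of their best option, breaking ties with independent uniform labels. Fix $\eta\ge\max\{\theta,\sqrt\theta\}$.

\medskip
\noindent{\bf Algorithm TPA (Two-Phase Algorithm).}
\begin{enumerate}
\item Let $S$ be the first $s$ requests. If $\gamma B\ge2L$, serve them by Lemma \ref{lem:krtv} with capacities $\gamma B$. Otherwise reject them.
\item Let $Z$ be the optimal value of (\ref{offline}) on $S$ with the full capacities $B$, and set $U=2Z/\gamma$. Call a later request \emph{high} if it outranks the $\kappa$th best request of $S$, and \emph{low} otherwise.
\item Give the first $\lfloor9\delta B\rfloor$ high requests their best options. Serve the low requests by running the algorithm of Proposition \ref{prop} on the last $n-s$ requests, with capacities $C$ and with each high request replaced by a null request.
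\end{enumerate}

The three capacity shares add up to at most $B$, so TPA is feasible. The best $\kappa$ requests of $S$ fit together, so every option of a low request has value at most $Z/\kappa\le\delta U$. Hence Proposition \ref{prop} applies.

\subsection{Competitive Ratio Analysis}

Fix the instance, the labels and an optimal solution $x^*$. Let $J$ be the set of the $\lfloor\kappa/(2\gamma)\rfloor$ best requests, and let $V=\sum_{j\notin J}f_j^Tx_j^*$. Let $\mathcal E$ be the event that there are at most $9\delta B$ high requests and no low request lies in $J$. Finally, let
\[
D_i=\sum_{j\in S}g_{ij}^Tx_j^*-\gamma\sum_{j=1}^ng_{ij}^Tx_j^*,\qquad
\Delta^{\pm}=\max_i\,(\pm D_i)^+ .
\]
The next lemma collects routine sampling estimates. Its proof is in Appendix \ref{app:sample}.

\begin{lemma}\label{lem:sample}
We have $P(\mathcal E)\ge1-4\delta$, $\ \Ex(V-U)^+\le8\delta\,\OPT$ and $\Ex\Delta^-\le2\delta B$. If $\gamma B\ge2L$, then also $\Ex\Delta^+\le2\delta B$.
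\end{lemma}

\begin{lemma}\label{lem:first}
The expected value collected from $S$ is at least $(\gamma-O(\delta))\OPT$.
\end{lemma}

\begin{proof}
If $\gamma B<2L$, then $\gamma^2<2\gamma L/B\le\delta^2$ and there is nothing to prove. Otherwise, restrict $x^*$ to $S$ and multiply it by $(1-\Delta^+/(\gamma B))^+$. The result is feasible for capacities $\gamma B$. A sample conditioned to contain request $j$ can be obtained from an unconditioned one by at most one swap, so $\Ex[\Delta^+\mid j\in S]\le2\delta B+1\le3\delta B$. The expected optimum on $S$ with capacities $\gamma B$ is therefore at least
\[
\sum_jf_j^Tx_j^*\cdot\gamma\Bigl(1-\frac{3\delta}{\gamma}\Bigr)=(\gamma-3\delta)\OPT .
\]
Lemma \ref{lem:krtv} loses a fraction $O(\sqrt{L/(\gamma B)})$ of this, and $\gamma\sqrt{L/(\gamma B)}\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $V_{\rm high}$ and $V_{\rm low}$ be the values that $x^*$ obtains from the high and the low requests. Let $\OPT'$ be the optimum of the low requests with capacities $C$, and let $c=(\rho H(\eta)-\delta)^+\le1$. Given $S$, the remaining requests arrive in random order. By Proposition \ref{prop}, the expected value collected in step 3 is at least
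\begin{equation}\label{second}
\Ex[\one_{\mathcal E}V_{\rm high}]+c\,\Ex\min\{\OPT',U\}-\frac{6\,\Ex U}{\eta C}.
\end{equation}
Here $U\le8\sqrt L\,\OPT$ and $\eta C\ge\sqrt{LB}/2$, so the last term is $O(\delta)\OPT$.

Outside $S$, the solution $x^*$ uses at most $(1-\gamma)B+\Delta^-=C+9\delta B+\Delta^-$ of each resource, and we can scale it down to fit $C$. On $\mathcal E$ we also have $V_{\rm low}\le V$. Hence
\[
\min\{\OPT',U\}\ge\one_{\mathcal E}V_{\rm low}-\frac{9\delta B+\Delta^-}{C}\OPT-(V-U)^+ .
\]
Moreover, $\Ex[\one_{\mathcal E}(V_{\rm high}+V_{\rm low})]\ge(1-\gamma-4\delta)\OPT$. By Lemma \ref{lem:sample}, (\ref{second}) is thus at least $(c(1-\gamma)-O(\delta))\OPT$. Adding Lemma \ref{lem:first}, TPA has ratio at least $\rho H(\eta)-O(\delta)$.

Next, $B/C\le1+2\gamma+18\delta$, $\ \theta/\eta\le\min\{1,\sqrt\theta\}$ and $\gamma\sqrt\theta\le\delta$. Therefore
\begin{equation}\label{rho}
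\rho=1-\frac1C-\frac\theta\eta\cdot\frac BC\ge1-\frac\theta\eta-O(\delta),
\end{equation}
and the ratio is at least $(1-\theta/\eta)H(\eta)-O(\delta)$. It remains to choose $\eta$.

The first bound of the theorem is trivial unless $\theta<3/8$. In that case $\eta=\sqrt{3\theta/2}$ is admissible, and Lemma \ref{lem:h} gives
\[
\Bigl(1-\frac\theta\eta\Bigr)H(\eta)\ge1-\frac\theta\eta-\frac{2\eta}3=1-\sqrt{\frac{8\theta}3}.
\]
For the second bound take $\eta=-\ln\psi(\theta)$. Then $\theta=e^{-\eta}-1+\eta\le\min\{\eta,\eta^2/2\}$, so this choice is admissible, and
\begin{equation}\label{psi}
\Bigl(1-\frac\theta\eta\Bigr)\frac\eta{e^\eta-1}=\frac{1-e^{-\eta}}{e^\eta-1}=\psi(\theta).
\end{equation}
Lemma \ref{lem:h} now gives $(1-\theta/\eta)H(\eta)\ge\frac\pi4\psi(\theta)$.
\end{proof}

\section{Worst-case Bound for any Integral Algorithm}
\label{sec:low}

We now prove Theorem \ref{th:low}. The requests come in groups, and each group partitions the resources. An offline solution can pack complete groups with no waste. An online algorithm rarely sees another member of a group after accepting one, so it has to combine unrelated requests. Set
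\[
r=\lceil2B/c\rceil,\qquad s=\lceil crB\rceil+B,\qquad n=8(20Br)^r,\qquad G=10Bn .
\]
For each of $G$ groups, give every resource an independent uniform label in $\{1,\ldots,r\}$. The group has $r$ columns of value $1$, and its $j$th column demands one unit of every resource labeled $j$.

\begin{lemma}\label{lem:labels}
Under the hypothesis of Theorem \ref{th:low}, the labels can be chosen so that any $s$ columns from distinct groups together violate a constraint.
\end{lemma}

\begin{proof}
Fix $s$ columns from distinct groups. Their total demands for the $m$ resources are independent Binomial$(s,1/r)$ variables. Each equals $B+1$ with probability
\[
p=\binom{s}{B+1}r^{-B-1}\Bigl(1-\frac1r\Bigr)^{s-B-1}
\ge\frac{(cB)^{B+1}}{(B+1)!}\,e^{-cB-1}
\ge\frac{c\,e^{-BI(c)}}{e^2(B+1)}.
\]
The first inequality uses $s-B-1\le crB\le s-B$, $\ 1-1/r\ge e^{-1/(r-1)}$ and $r-1\ge B$. The second uses $B!\le eB(B/e)^B$.

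The expected number of feasible choices of $s$ such columns is at most $(rG)^se^{-mp}$. We have $s\le5B^2$ and $\ln(rG)=O(r\ln r)=O(B^2/c^2)$. For a large enough $K$, the hypothesis gives $mp>s\ln(rG)$, so this expectation is below $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:low}]
Fix labels as in Lemma \ref{lem:labels}, and draw $n$ requests independently and uniformly from the $rG$ columns.

An integral algorithm accepts requests from at most $s-1$ groups. Within a group, every accepted request except the last is followed by another arrival from that group. Given the history at the time of acceptance, such an arrival has probability at most $n/G=1/(10B)$. Hence $\Ex[\ALG]\le s-1+\Ex[\ALG]/(10B)$, and so
\[
\Ex[\ALG]\le\frac{crB+B}{1-1/(10B)}.
\]

Call a group \emph{complete} if all of its columns are drawn. This has probability at least
\[
\frac{n!}{(n-r)!}\,(rG)^{-r}\Bigl(1-\frac1G\Bigr)^{n-r}\ge\frac12\,(20Br)^{-r}.
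\]
So the number of complete groups has mean $\mu\ge40B$. Increasing functions of disjoint sets of multinomial counts are negatively correlated \citep{JP}, so its variance is at most $\mu$. By Chebyshev's inequality, there are at least $B$ complete groups with probability at least $1-4/\mu\ge1-1/(10B)$. Any $B$ complete groups form a feasible integral solution of value $rB$. The ratio is therefore at most
\[
\frac{c+1/r}{(1-1/(10B))^2}\le c\cdot\frac{1+1/(2B)}{1-1/(5B)}\le c\Bigl(1+\frac1B\Bigr).
\]
Given the multiset of requests, their order is uniform, so the bound also holds in the random permutation model.
\end{proof}

\section{Extensions}
\label{sec:ext}

\subsection{Independent and identically distributed requests}

With i.i.d.\ requests the forward martingale suffices, and this removes the gap.

\begin{proof}[Proof of Theorem \ref{th:iid}]
Let $c=\rho\eta/(e^\eta-1)$. We first show that in the setting of Section \ref{sec:posterior}, one algorithm achieves
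\begin{equation}\label{iidcore}
\Ex[\ALG]\ge c\,\Ex\min\{\OPT,U\}-\frac{2U}{\eta C}
\end{equation}
for every request distribution $\mathcal D$. We may assume $U>0$ and $\rho>0$.

Round the requests as before. For each $\mathcal D$, choose solutions $x^*$ of value $\min\{\OPT,U\}$ so that $(R_t,x_t^*)$ is exchangeable, and let $\bar x_{\mathcal D}(R)=\Ex[x_1^*\mid R_1=R]$. For $R\sim\mathcal D$, the decision $\bar x_{\mathcal D}(R)$ has expected value $\Ex\min\{\OPT,U\}/n\le U/n$, and its expected demand for each resource is at most $C/n$.

Given a finitely supported prior on $\mathcal D$, run PMA with $y_t=\Ex[\bar x_{\mathcal D}(R_t)\mid R_1,\ldots,R_t]$ and $c_t=c$. Given $\mathcal D$, the request $R_t$ is independent of the past. Hence $\Ex[\ell_t\mid\mathcal F_{t-1}]\le cC/n$ and $\Ex[e^{\eta\ell_t}\mid\mathcal F_{t-1}]\le e^{\eta\rho C/n}$. As in (\ref{blocked}),
\[
P(\mathcal B_t)\le e^{-\eta\rho C(n+1-t)/n}.
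\]
By the same independence, the expected value lost at step $t$ is at most $c(U/n)P(\mathcal B_t)$. Since $c\le\rho$, these losses sum to at most $U/(\eta C)$. The algorithm has finitely many pure strategies and the payoffs are bounded, so the minimax theorem still applies. This proves (\ref{iidcore}), with room for the rounding.

Now use this algorithm in step 3 of TPA. Given the sample, the later requests remain i.i.d.\ after the high ones are replaced by null requests. So (\ref{second}) holds with the new $c$. Every other estimate in Section \ref{sec:twophase} holds conditionally on the multiset of labeled requests. By (\ref{rho}) and (\ref{psi}), the choice $\eta=-\ln\psi(\theta)$ gives ratio $\psi(\theta)-O(\delta)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The upper bounds on $\Gamma$ follow from Theorems \ref{th:main} and \ref{th:iid}, because $\delta=o(\sqrt\theta)$ and $\psi(\theta)\ge1-\sqrt{2\theta}$. For the lower bound, fix $0<a<1$ and let $c=1-\sqrt{2a\theta}$. Then $BI(c)=(a+o(1))\ln m$ and $KB^5c^{-3}=m^{o(1)}$, so Theorem \ref{th:low} applies for large $m$. Since $1/B=o(\sqrt\theta)$, we get $\Gamma\ge\sqrt{2a}-o(1)$.
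\end{proof}

\subsection{Small capacities}

Here we use the re-solving rule of \citet{KRTV} with a more precise tail bound. Fix $\nu\in(0,1]$ and reject all but the last $\lceil\nu n/(1+\nu)\rceil$ requests. At each remaining step $t$, solve (\ref{offline}) on the first $t$ requests with the full capacities, breaking ties independently of the arrival order. Let $\tilde x_t$ be the part of the solution that belongs to the current request. The proposal at step $t$ is either $\tilde x_t$ or its randomized rounding.

The restriction of an optimal solution is feasible for this program, so $\Ex[f_t^T\tilde x_t]\ge\OPT/n$. The proposals therefore have total expected value at least $\frac\nu{1+\nu}\OPT$.

\begin{lemma}\label{lem:tail}
Let $Y$ be the demand for a fixed resource of all proposals before step $t$. Condition on the request and the proposal at step $t$. Then for every integer $q\ge1$ and every $a\in(0,1]$,
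\[
P(Y\ge q-1+a)\le\frac{(\nu B)^q}{a\,q!}.
\]
\end{lemma}

\begin{proof}
Let $\ell_s$ be the demand of the proposal at step $s$. Given the set of the first $s$ requests and all later requests and proposals, $R_s$ is uniform in that set, so $\ell_s$ has mean at most $B/s$. Conditioning repeatedly, starting with the earliest step, gives $\Ex\prod_{s\in T}\ell_s\le\prod_{s\in T}B/s$ for every set $T$ of steps before $t$.

Fewer than $\nu n/(1+\nu)$ steps before $t$ make proposals, and each has $s>n/(1+\nu)$. So the numbers $B/s$ sum to at most $\nu B$. The $q$th elementary symmetric polynomial $e_q$ of the $\ell_s$ thus has mean at most $(\nu B)^q/q!$.

Moving two entries apart while keeping their sum does not increase $e_q$. For a given sum, $e_q$ is therefore smallest when at most one entry is fractional. Hence $Y\ge q-1+a$ implies $e_q\ge a$, and Markov's inequality applies.
\end{proof}

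\begin{proof}[Proof of Theorem \ref{th:small}]
(a) Take $\nu=1$ and $q=\lceil8L/\ln(e\theta)\rceil$, and set $x_t=\frac B{q+1}\tilde x_t$ whenever this fits. It fits if $Y\le q$ for every resource. Since $\ln x\le\sqrt x$, we have $q/(eB)\ge\sqrt{e\theta}$. By Lemma \ref{lem:tail}, the failure probability is at most $m(eB/q)^q\le m^{-3}$. The ratio is at least $B/(4(q+1))=\Omega(\ln(e\theta)/\theta)$. The matching worst-case bound is proved in Appendix \ref{app:tree}.

(b) We separate heavy from light options, as \citet{NR} do for $B=1$. Let $\nu=m^{-1/B}/(8e)$. Call an option \emph{heavy} if its demand exceeds $1/2$ on more than $\nu m$ resources, and \emph{light} otherwise.

First run the rounded rule on the light options alone. A proposal can fail to fit in two ways. Either $Y>B-1/2$ on some resource, or $Y>B-1$ on one of the at most $\nu m$ resources where its demand exceeds $1/2$. By Lemma \ref{lem:tail} and $B^B/B!\le e^B$,
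\begin{equation}\label{twotails}
P(Y>B-\tfrac12)\le2(e\nu)^B,\qquad P(Y>B-1)\le e^B\nu^{B-1},
\end{equation}
where the second bound is trivial for $B=1$. The failure probability is at most $3m(e\nu)^B\le3/8$. So we collect $\Omega(\nu)$ times the optimum over light options.

Summing all constraints shows that a feasible solution puts total mass at most $2B/\nu$ on heavy options. Their value is thus at most $2/\nu$ times the total value of the $B$ best requests. Any $B$ requests fit together, and \citet{BIKK} select at most $B$ items online with expected value at least $1/e$ times that of the best $B$. Choosing between the two algorithms by a fair coin gives ratio $\Omega(\nu)$.

The converse is a standard integrality gap \citep[see][]{BKNS}. Let $N=\lfloor Bm^{1/B}/e\rfloor$. If $N\le B$, then $m^{-1/B}=\Omega(1)$ and there is nothing to prove. Otherwise take $N$ columns of value $1$. For each of the $\binom NB\le m$ sets of $B$ columns, create a row with entries $1$ on that set and $1/N$ elsewhere. No $B+1$ columns fit together, while $x_j=1/2$ for all $j$ is feasible. The ratio is at most $2B/N=O(m^{-1/B})$.

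(c) Run the rounded rule on all options, with $\nu^{B-1}=1/(Bme^B)$. By the second bound in (\ref{twotails}), a proposal fails to fit with probability at most $1/B$. Since $L/B^2\to0$, we have $\nu=(1+o(1))e^{-1-\theta}$, which tends to $0$. The ratio is therefore at least $(1-o(1))e^{-1-\theta}$.

Conversely, fix $a>1$ and let $c=ae^{-1-\theta}$. Then $BI(c)=L-B(\ln a-o(1))$, while $\ln(KB^5c^{-3})=O(\ln B+\theta)=o(B)$. So Theorem \ref{th:low} applies for large $m$.
\end{proof}

\section{Conclusions}
\label{sec:concl}

The Poisson threshold $\psi(\ln m/B)$ describes online packing with integral decisions closely. It is asymptotically exact for i.i.d.\ requests in the range of Corollary \ref{cor}, and for random permutations in the range of Theorem \ref{th:small}(c). For random permutations with large capacities, our loss exceeds the Poisson loss by a factor of $2/\sqrt3$.

We conjecture that this factor can be removed, so that $\Gamma$ tends to $\sqrt2$ in both models, but we have not been able to prove it. The leading constant for fractional decisions is also open. It would be useful as well to attain Theorem \ref{th:main} in polynomial time, or with the column sparsity in place of $m$.

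\appendix

\section{Supporting lemmas for Section \ref{sec:posterior}}
\label{app:h}

\subsection{Sampling without replacement}

\begin{lemma}\label{lem:hoeffding}
Consider $n$ numbers in $[0,a]$ with sum $T$, and let $X$ be the sum of a uniformly random subset of $\gamma n$ of them. Then $\mathrm{Var}(X)\le\gamma aT$. If $a=1$, then $\Ex e^{\lambda(X-\gamma T)}\le e^{\gamma T\lambda^2}$ for every real $\lambda\le1$.
\end{lemma}

\begin{proof}
By Theorem 4 of \citet{Hoeffding}, the mean of a continuous convex function of $X$ is at most its mean under sampling with replacement. With replacement, the variance is at most $\gamma aT$. For $a=1$, the exponential moment is at most $\exp(\gamma T(e^\lambda-1-\lambda))$, and $e^\lambda-1-\lambda\le\lambda^2$ for $\lambda\le1$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:h}}

Let $A=e^{2\eta}-1$ and $w=2\sqrt{\tau(1-\tau)}$. Solving the quadratic equation in (\ref{defu}) gives
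\[
h(\tau)=\frac\eta A\Bigl(1+\sqrt{1+Aw^2}\Bigr).
\]
So $h$ is positive and concave in $\tau$, with maximum $h(1/2)=\eta/(e^\eta-1)\le1$. The number $\tau_t$ is the mean of the $t$th smallest of $n$ independent uniform variables on $[0,1]$. Jensen's inequality therefore gives $\frac1n\sum_th(\tau_t)\ge H(\eta)$.

Since $w\le1$, we have $1+\sqrt{1+Aw^2}\ge w(1+\sqrt{1+A})$. Thus $h(\tau)\ge w\,h(1/2)$. As $\int_0^1w\,d\tau=\pi/4$, this proves the second lower bound on $H(\eta)$.

For the first, let $\alpha=\ln(1+u(\tau)(1-\tau))$ and $\beta=\ln(1+u(\tau)\tau)$, so that $\alpha+\beta=2\eta$. Using $x/(e^x-1)\ge1-x/2$,
\[
h(\tau)=(1-\tau)\frac{\alpha}{e^\alpha-1}+\tau\frac{\beta}{e^\beta-1}\ge1-\frac{(1-\tau)\alpha+\tau\beta}2 .
\]
By symmetry assume $\tau\ge1/2$. Concavity of the logarithm gives $(1-\tau)\beta\le\tau\alpha$, that is, $\beta\le2\eta\tau$. Hence
\[
(1-\tau)\alpha+\tau\beta=2\eta(1-\tau)+(2\tau-1)\beta\le2\eta\bigl(\tau^2+(1-\tau)^2\bigr).
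\]
Integrating gives $H(\eta)\ge1-2\eta/3$. \hfill$\Box$

\section{Supporting lemmas for Section \ref{sec:twophase}}
\label{app:sample}

\subsection{Proof of Lemma \ref{lem:sample}}

All variance and moment bounds below come from Lemma \ref{lem:hoeffding}.

The number of members of $J$ in $S$ has mean and variance at most $\kappa/2$. By Chebyshev's inequality it is below $\kappa$, except with probability $2/\kappa$. In that case the $\kappa$th best request of $S$ lies outside $J$, and so does every low request.

Similarly, the number of the $\lceil2\kappa/\gamma\rceil$ best requests that lie in $S$ has mean at least $2\kappa$ and variance at most its mean. It is at least $\kappa$, except with probability $2/\kappa$. In that case there are at most $2\kappa/\gamma\le9\delta B$ high requests. Thus $P(\mathcal E)\ge1-4/\kappa\ge1-4\delta$.

By (\ref{params}), $|J|+1\le B$, so the best $|J|+1$ requests fit together. Every option of a request outside $J$ therefore has value at most $2\gamma\OPT/\kappa$. Let $X=\sum_{j\in S\setminus J}f_j^Tx_j^*$. Then $Z\ge X$, $\ \Ex X=\gamma V$ and $\mathrm{Var}(X)\le2\gamma^2V\OPT/\kappa$. Hence
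\[
\Ex(V-U)^+\le V\cdot P(X<\gamma V/2)\le8\,\OPT/\kappa\le8\delta\,\OPT .
\]

Finally, $\Ex e^{\lambda\Delta^-}\le(m+1)e^{\gamma B\lambda^2}$ for every $\lambda>0$, and $\ln(m+1)\le2L$. By Jensen's inequality, $\Ex\Delta^-\le2L/\lambda+\gamma B\lambda$. Taking $\lambda=\sqrt{2L/(\gamma B)}$ gives $\Ex\Delta^-\le2\sqrt{2\gamma BL}\le2\delta B$. If $\gamma B\ge2L$, then $\lambda\le1$ and the same argument applies to $\Delta^+$. \hfill$\Box$

\section{Detailed steps for Theorem \ref{th:small}(a)}
\label{app:tree}

We show that no algorithm, fractional or not, has ratio above $O(\ln(e\theta)/\theta)$. Let $z=\lceil B\rceil$, and let $D$ be the largest integer with $D^{5Dz}\le m$. Then $D=\Omega(\theta/\ln(e\theta))$. It suffices to bound the ratio by $28/D$, and we may assume $D\ge2$.

\paragraph{The instance.}
Take $z$ complete $D^5$-ary trees of depth $D$. There is one resource for each way of choosing a leaf in every tree, and any further resources are unused. A node at depth $l\in\{1,\ldots,D\}$ is a column of value $D^{-5l}$. It demands one unit of every resource whose chosen leaf lies in its subtree. If $\Lambda_g$ is the largest sum of the decisions along a root-to-leaf path of tree $g$, the constraints say that $\sum_g\Lambda_g\le B$.

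Each node is \emph{present} independently with probability $q=D^{-2}$. Giving $B/z$ to every present node with no present ancestor is feasible, so
\begin{equation}\label{treeopt}
\Ex[\OPT]\ge B\bigl(1-(1-q)^D\bigr)\ge BqD/2 .
\end{equation}

Pad the present nodes with null requests to a total of $n$. Give each node an independent uniform time $T\in(0,1]$, and place it, if present, at position $\lceil nT\rceil$. Given that no two present nodes collide, the order is uniformly random. The probability of a collision tends to $0$ as $n\to\infty$, and we stop the algorithm if one occurs. It therefore suffices to bound the value of any feasible rule that decides $x_u$ from the present nodes and their times up to the arrival of $u$. We may take the rule to be deterministic.

\paragraph{The value of one tree.}
Fix a tree $g$, and split $(0,1]$ into equal intervals $T_1,\ldots,T_D$, in increasing order. Let $\xi_{l,j}$ be the mean of $x_u$ for a uniformly random node $u$ of depth $l$, conditioned to be present with its time in $T_j$. The expected value collected from the tree is $\frac qD\sum_{l,j}\xi_{l,j}$. We claim that for each $\sigma\in\{2,\ldots,2D\}$,
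\begin{equation}\label{diagonal}
\sum_{l+j=\sigma}\xi_{l,j}\le\Ex\Lambda_g+3 .
\end{equation}

Choose a uniformly random path $u_1,\ldots,u_D$ from the root. For every $l$ with $1\le\sigma-l\le D$, \emph{plant} $u_l$, that is, condition it to be present with its time in $T_{\sigma-l}$. Each of these conditions has probability $D^{-3}$. Two independent paths share at least $i$ planted nodes with probability at most $D^{-5i}$. The likelihood ratio of the planted input to the original input thus has second moment at most $1+\sum_{i\ge1}D^{-2i}$. So the two laws are within $\frac12(D^2-1)^{-1/2}\le1/D$ in total variation. Since $0\le\Lambda_g\le D$, planting raises the mean of $\Lambda_g$ by at most $1$.

Now consider the decision on a planted node $u_l$, given its identity and time. By the same second moment bound, planting its descendants changes the law of the input by at most $1/D$. Its planted ancestors arrive after it, so the decision is the same as if they were absent. Without planting, they are all absent with probability at least $1-qD=1-1/D$. Hence the mean of $x_{u_l}$ under the planted law is at least $\xi_{l,\sigma-l}-2/D$. Summing over $l$ and using $\sum_lx_{u_l}\le\Lambda_g$ proves (\ref{diagonal}).

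\paragraph{Conclusion.}
Summing (\ref{diagonal}) over $\sigma$ and over the trees, the expected online value is at most
\[
2q\sum_g(\Ex\Lambda_g+3)\le2q(B+3z)\le14qB .
\]
By (\ref{treeopt}), the competitive ratio is at most $28/D$. \hfill$\Box$

\begin{thebibliography}{99}
\small

\bibitem[Aden-Ali et~al.(2023)]{ACSZ}
I.~Aden-Ali, Y.~Cherapanamjeri, A.~Shetty, N.~Zhivotovskiy. 2023. Optimal PAC bounds without uniform convergence. \emph{FOCS}. arXiv:2304.09167.

\bibitem[Agrawal and Devanur(2015)]{AD}
S.~Agrawal, N.~R. Devanur. 2015. Fast algorithms for online stochastic convex programming. \emph{SODA}.

\bibitem[Agrawal et~al.(2014)]{AWY}
S.~Agrawal, Z.~Wang, Y.~Ye. 2014. A dynamic near-optimal algorithm for online linear programming. \emph{Operations Research} 62. arXiv:0911.2974.

\bibitem[Babaioff et~al.(2007a)]{BIKK}
M.~Babaioff, N.~Immorlica, D.~Kempe, R.~Kleinberg. 2007a. A knapsack secretary problem with applications. \emph{APPROX}.

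\bibitem[Babaioff et~al.(2007b)]{BIK}
M.~Babaioff, N.~Immorlica, R.~Kleinberg. 2007b. Matroids, secretary problems, and online mechanisms. \emph{SODA}.

\bibitem[Bansal et~al.(2012)]{BKNS}
N.~Bansal, N.~Korula, V.~Nagarajan, A.~Srinivasan. 2012. Solving packing integer programs via randomized rounding with alterations. \emph{Theory of Computing} 8.

\bibitem[Chawla et~al.(2019)]{CMT}
S.~Chawla, J.~B. Miller, Y.~Teng. 2019. Pricing for online resource allocation: Intervals and paths. \emph{SODA}. arXiv:1708.00043.

\bibitem[Devanur et~al.(2019)]{DJSW}
N.~R. Devanur, K.~Jain, B.~Sivan, C.~A. Wilkens. 2019. Near optimal online algorithms and fast approximation algorithms for resource allocation problems. \emph{Journal of the ACM} 66.

\bibitem[Fotakis et~al.(2025)]{FPT}
D.~Fotakis, C.~Platanos, T.~Tolias. 2025. Online resource allocation via static bundle pricing. arXiv:2512.16570.

\bibitem[G\"obel et~al.(2014)]{GHKSV}
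O.~G\"obel, M.~Hoefer, T.~Kesselheim, T.~Schleiden, B.~V\"ocking. 2014. Online independent set beyond the worst-case: Secretaries, prophets, and periods. \emph{ICALP}.

\bibitem[Gupta and Molinaro(2016)]{GM}
A.~Gupta, M.~Molinaro. 2016. How the experts algorithm can help solve LPs online. \emph{Mathematics of Operations Research} 41. arXiv:1407.5298.

\bibitem[Hoeffding(1963)]{Hoeffding}
W.~Hoeffding. 1963. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association} 58.

\bibitem[Im and Wang(2011)]{IW}
S.~Im, Y.~Wang. 2011. Secretary problems: Laminar matroid and interval scheduling. \emph{SODA}.

\bibitem[Joag-Dev and Proschan(1983)]{JP}
K.~Joag-Dev, F.~Proschan. 1983. Negative association of random variables with applications. \emph{Annals of Statistics} 11.

\bibitem[Kesselheim et~al.(2026)]{KMPS}
T.~Kesselheim, M.~Molinaro, K.~Patton, S.~Singla. 2026. Online algorithms via minimax and posterior matching. arXiv:2608.01616.

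\bibitem[Kesselheim et~al.(2014)]{KRTV}
T.~Kesselheim, K.~Radke, A.~T\"onnis, B.~V\"ocking. 2014. Primal beats dual on online packing LPs in the random-order model. \emph{STOC}. arXiv:1311.2578.

\bibitem[Kleinberg(2005)]{Kleinberg}
R.~Kleinberg. 2005. A multiple-choice secretary algorithm with applications to online auctions. \emph{SODA}.

\bibitem[Lyons and Zheng(1988)]{LZ}
T.~J. Lyons, W.~Zheng. 1988. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158.

\bibitem[Naori and Raz(2019)]{NR}
D.~Naori, D.~Raz. 2019. Online multidimensional packing problems in the random-order model. \emph{ISAAC}. arXiv:1907.00605.

\end{thebibliography}

\end{document}
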